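# Inverse curvature flows in the sphere: the sharp threshold for smooth convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makowski and Scheuer proved that strictly convex hypersurfaces of $\mathbb S^{n+1}$ expanding with speed $F^{-p}$ converge to an equator in $C^{1,\beta}$, if $F$ is concave and vanishes on the boundary of the positive cone. For $p\le1$ we obtain convergence in $C^2$ for all such $F$, and we show that no fixed $C^{2,\alpha}$ can replace $C^2$. If $F$ is Lipschitz up to the boundary, we prove that the convergence is smooth for all initial data if and only if $p\ge1$. No pinching or symmetry is assumed. For an explicit range of powers $p>1$ the rescaled flow also becomes round.

**Contents.** 1. Introduction. 2. Setting and general facts. 3. Evolution equations and first estimates. 4. Convergence in $C^2$. 5. A lower bound for the speed. 6. Smooth convergence to an equator. 7. Loss of regularity.

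## 1. Introduction

Let $n\ge2$ and let $M_0\subset\mathbb S^{n+1}$ be a smooth, closed, embedded, strictly convex hypersurface. We study the flow
$$\dot x=F^{-p}\nu,\qquad p>0,\tag{1.1}$$
starting from $M_0$. Here $\nu$ is the outer normal and $F$ is evaluated at the principal curvatures $\kappa_1\le\dots\le\kappa_n$ of the leaves $M_t$.

**1.1. Assumption.** $F$ is smooth, symmetric, positive, strictly increasing, concave and homogeneous of degree one on the positive cone $\Gamma_+$. It extends continuously by zero to $\partial\Gamma_+$, and $F(1,\dots,1)=1$.

This assumption is in force throughout. Our starting point is [16, Theorem 1.4].

**Theorem (Makowski, Scheuer).** *The flow exists on a finite maximal interval $[0,T)$ and stays strictly convex. There is $o\in\mathbb S^{n+1}$ such that, for $t$ near $T$, the leaves are radial graphs of functions $u(t,\cdot)$ around $o$, and $u\to\frac\pi2$ in $C^{1,\beta}(\mathbb S^n)$ for all $\beta<1$.*

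They also show that the curvature tends to zero in every $L^q$, $q<\infty$. This leaves open whether it does so uniformly, and whether the convergence is smooth. For small powers we answer the first question for every $F$.

**1.2. Theorem.** *Let $0<p\le1$. Then $\max_{M_t}\kappa_n\to0$, and $u\to\frac\pi2$ in $C^2(\mathbb S^n)$.*

We answer the second question completely when
$$F\le\Lambda\kappa_1\quad\text{on }\Gamma_+\tag{1.2}$$
for some constant $\Lambda$, that is, when $F$ is Lipschitz up to $\partial\Gamma_+$. Examples are the power means $(\frac1n\sum\kappa_i^{-q})^{-1/q}$, $q>0$, for which $\Lambda=n^{1/q}$. The harmonic mean, $q=1$, is a multiple of $H_n/H_{n-1}$. Put
$$\rho(t)=\big((p+1)(T-t)\big)^{\frac1{p+1}}.$$

**1.3. Theorem.** *Let $p=1$, or let $p>1$ and assume (1.2). Then for $t$ near $T$ and all $l\in\mathbb N$,*
$$c\rho\le\kappa_i\le C\rho,\qquad \tfrac\pi2-u\ge c\rho,\qquad \|\tfrac\pi2-u\|_{C^l(\mathbb S^n)}\le C_l\,\rho .$$
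*In particular, the flow converges smoothly to the equator.*

**1.4. Theorem.** *Let $0<p<1$ and assume (1.2). For every real $l>\frac2{1-p}$ there is a smooth, strictly convex $M_0$ such that $\|u(t,\cdot)\|_{C^l(\mathbb S^n)}\to\infty$ as $t\to T$.*

For non-integer $l$, $C^l$ denotes the Hölder space. Thus $C^{2,\alpha}$-convergence fails for $p<\alpha/(2+\alpha)$, and the exponent $2$ in Theorem 1.2 is the best one valid for all $p\le1$.

The last result concerns the asymptotic shape.

**1.5. Theorem.** *Let $p>1$. Suppose that either*

*(i) (1.2) holds and $2p^2(1-\Lambda^{-1})\le p+1$, or*

*(ii) $F$ is the harmonic mean and $p\le p_n:=\dfrac{3n+\sqrt{n^2+8n}}{4(n-1)}$.*

*Then $(\frac\pi2-u)/\rho\to1$ in $C^\infty(\mathbb S^n)$.*

The polar hypersurfaces of the $M_t$ have principal curvatures $1/\kappa_i$ and contract with speed $F^{-p}$, compare [10]. Taking the harmonic mean for $F$ therefore gives:

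**1.6. Corollary.** *Let a smooth, closed, strictly convex hypersurface of $\mathbb S^{n+1}$ contract with speed $H^p$, $p>1$. Then all its principal curvatures are comparable to $(T-t)^{-1/(p+1)}$. If $p\le p_n$, it contracts to a round point.*

For $p=1$, smooth convergence is due to Gerhardt [10] when $F$ is concave and inverse concave, which is the other case treated in [16]. See also Wei [20] and, in Euclidean space, Andrews, McCoy and Zheng [5]. We include $p=1$ only to make the dichotomy complete.

For $p\ne1$ the closest results concern contracting flows. Chen and Huang [7] proved roundness in the case dual to $F=H_n^{1/n}$, $p>n/(n+2)$, so (1.2) cannot be dropped from Theorem 1.4. Roundness under $H^p$, $p>1$, is known for surfaces if $p\le5$, [18], [11], for pinched initial data in Euclidean space, [18], [4], and for a range of powers under axial symmetry, [12]. Recently Luo, Wei, Zhang and Zhou [14] proved roundness for the Euclidean $\sigma_k$-flow. To our knowledge, Corollary 1.6 is new for every $p>1$ when $n\ge3$. Degeneration for small powers was found for curves by Andrews [3]. The geometric inequalities of [16] have meanwhile been extended to all pairs of quermassintegrals by Luo, Wei and Zhou [15].

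Two questions are not settled here: the case $p>1$ without (1.2), and roundness for all $p>1$.

The main step in the proof of Theorem 1.3 is a lower bound for the speed. For $p>1$, almost flat sides of the polar body can remain nearly at rest, and we must show that they cannot do so until it vanishes. We use a localized form of the reflection method of Chow and Gulliver [8].

## 2. Setting and general facts

Positive constants $c,C$ may depend on $n,p,F$ and $M_0$, unless stated otherwise. Write $F_i=\partial F/\partial\kappa_i$ and $\theta_i=\kappa_iF_i/F$. Homogeneity and concavity give, see [9, Chapter 2],
$$\sum\theta_i=1,\qquad\sum F_i\ge1,\qquad\kappa_1\le F\le\frac Hn,\qquad F_1\ge\dots\ge F_n.\tag{2.1}$$

**2.1. Lemma.** *(i) The function $f(k)=1/F(k_1^{-1},\dots,k_n^{-1})$ extends continuously to $\overline\Gamma_+$.*

*(ii) Under (1.2) there is a nondecreasing function $\vartheta$ with $\vartheta(0+)=0$ and $\theta_i\le\vartheta(\kappa_1/\kappa_i)$.*

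*Proof.* (i) The extension $\inf_{\delta>0}f(k_1+\delta,\dots,k_n+\delta)$ is monotone, homogeneous and upper semicontinuous. If $k^j\to k$ in $\overline\Gamma_+$, then $k^j\ge(1-\delta)k$ for large $j$. Hence it is also lower semicontinuous.

(ii) Normalize $\kappa_1=1$ and put $k_j=1/\kappa_j\le1$, so that $f(k)\ge1/\Lambda$. By concavity, $\frac12\kappa_iF_i\le F(\kappa)-F(\kappa-\frac12\kappa_ie_i)$. This means $\frac12\theta_i\le1-f(k)/f(k+k_ie_i)$. The claim follows from the uniform continuity of $f$ on $[0,2]^n$. ∎

Write $\mathbb R^{n+2}=\mathbb Ro\oplus\mathbb R^{n+1}$. For $z\in\mathbb S^n$ put $s=\cot u>0$ and $X=sz+\nabla s$. Then
$$x=\frac{(s,z)}{\sqrt{1+s^2}},\qquad\nu=\frac{(-1,X)}{\sqrt{1+|X|^2}}.$$
In an orthonormal frame of $\mathbb S^n$, with $J=\sqrt{(1+s^2)(1+|X|^2)}$, differentiation gives
$$g_{ij}=\frac{\delta_{ij}}{1+s^2}+\frac{s_is_j}{(1+s^2)^2},\qquad h_{ij}=\frac{s_{ij}+s\delta_{ij}}J,\qquad\partial_ts=-JF^{-p}.\tag{2.2}$$
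Hence $s$ is the support function of a smooth, strictly convex body $K_t\subset\mathbb R^{n+1}$, and $X$ is its boundary point with normal $z$. Up to sign, $K_t$ is the gnomonic image of the polar body. The bodies $K_t$ decrease to $\{0\}$.

Let $r_i$ be the principal radii of $K_t$, let $k_i=1/r_i$, and let $V=-\partial_ts$ be its inward speed. By (2.2), uniformly as $t\to T$,
$$\kappa_i=(1+o(1))r_i,\qquad V=(1+o(1))F^{-p}=(1+o(1))f(k)^p.\tag{2.3}$$
Fix $t_*<T$ such that $K_{t_*}\subset B_1$ and these factors lie in $[\frac12,2]$ for $t\ge t_*$. In Sections 2 to 6, statements about $K_t$ refer to $t\ge t_*$.

Let $b(t)$ be the inradius and $D(t)$ the diameter of $K_t$. The inradius, the minimal width and the smallest semi-axis of the John ellipsoid of a convex body agree up to dimensional factors. For such facts we refer to [17].

**2.2. Lemma.** *There hold $b\le C\rho$ and $D^2\le8b\max r_i$.*

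*Proof.* By (2.3), an inscribed ball whose radius solves $\dot r=-3r^{-p}$ stays inside $K_t$. It vanishes by time $T$, which gives the first claim.

Let $R=\max r_i$. By Blaschke's rolling theorem, $K_t$ lies in each ball of radius $R$ which shares a boundary point and the outer normal there with $K_t$. The midpoint of a diameter of $K_t$ is at distance at most $\sqrt{R^2-D^2/4}$ from the center of such a ball. So its distance from every supporting hyperplane is at least $D^2/8R$. ∎

## 3. Evolution equations and first estimates

On $M_t$ put $S=F^{-p}$ and $a^{ij}=pF^{-p-1}F^{ij}$, with eigenvalues $a_i$. Let
$$\mathcal L=\frac d{dt}-a^{ij}\nabla_i\nabla_j,\qquad\tau=\sum a_i,\qquad\sigma=\sum a_i\kappa_i^2.$$
By (2.1),
$$a_i\kappa_i=pS\theta_i,\qquad\tau\ge pS/F,\qquad\sigma\le pS\kappa_n.\tag{3.1}$$
With $\Phi=-F^{-p}$, the evolution equations are, see [9, Chapter 2] and [16, Section 4],
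$$\mathcal LS=(\tau+\sigma)S,\qquad\mathcal Lx=\tau x+(p+1)S\nu,\tag{3.2}$$
$$\mathcal Lh^i_j=(\sigma-\tau)h^i_j-(p+1)Sh^i_kh^k_j+(p-1)S\delta^i_j+\Phi^{kl,rs}h_{kl;}{}^ih_{rs;j}.\tag{3.3}$$
The second equation in (3.2) is meant in $\mathbb R^{n+2}$ and follows from $x_{ij}=-h_{ij}\nu-g_{ij}x$.

**3.1. Lemma.** *Let $\Psi(S,t)$ be smooth, and either constant or with $\Psi'=\partial_S\Psi<0$. Suppose that the inequality $\kappa_n<\Psi$ holds at some time and fails at a first later time. At a point where it first fails,*
$$\begin{aligned}\partial_t\Psi\le{}&(p-1)S-(\Psi+S\Psi')\tau+(\Psi-S\Psi')\sigma-(p+1)S\Psi^2\\&+\Big(a_n\Psi''-\frac{p+1}{pS}\Big)S_{;n}^2+\sum_{\kappa_j<\kappa_n}a_j\Big(\Psi''-\frac{2\Psi'^2}{\Psi-\kappa_j}\Big)S_{;j}^2.\end{aligned}\tag{3.4}$$

*Proof.* Let $\varphi=\Psi(S,t)$ and choose a principal orthonormal frame. We use [6, Lemma 5], applied to $-h$. It states that $h_{ab;i}=\varphi_{;i}\delta_{ab}$ on the eigenspace of $\kappa_n$, and that
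$$\varphi_{;ii}\ge h_{nn;ii}+2\sum_{\kappa_j<\kappa_n}\frac{h_{nj;i}^2}{\kappa_n-\kappa_j}.$$
By the Codazzi equations, $h_{nj;n}=\varphi_{;j}$, and this vanishes if $j<n$ and $\kappa_j=\kappa_n$. Also $\dot\varphi\le\dot h^n_n$. Therefore
$$\mathcal L\varphi\le\mathcal Lh^n_n-2a_n\sum_{\kappa_j<\kappa_n}\frac{\varphi_{;j}^2}{\kappa_n-\kappa_j}.$$
The concavity of $F$ and the formula for the second derivative of a symmetric function, [9, Lemma 2.1.14], give
$$\Phi^{kl,rs}h_{kl;n}h_{rs;n}\le-\frac{p+1}{pS}S_{;n}^2+2\sum_{\kappa_j<\kappa_n}\frac{a_n-a_j}{\kappa_n-\kappa_j}\varphi_{;j}^2.$$
Now insert (3.3) and $\mathcal L\varphi=\partial_t\Psi+\Psi'(\tau+\sigma)S-\Psi''\sum a_jS_{;j}^2$. ∎

**3.2. Lemma.** *The function $\max_{M_t}\kappa_n$ is nonincreasing. If $p\le1$, so is $\max_{M_t}S\kappa_n$.*

*Proof.* For constant $\Psi$ the right side of (3.4) is at most $-S-S\Psi^2$ by (3.1), which is impossible.

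For $p\le1$ take $\Psi=(C+\varepsilon t)/S$. Then $\Psi+S\Psi'=0$ and $\Psi''=2\Psi'^2/\Psi$. Moreover $2\sigma\le(p+1)S\Psi$ and $a_n\Psi''\le2p/S\le(p+1)/(pS)$. So the right side of (3.4) is nonpositive, while $\partial_t\Psi>0$. Let $\varepsilon\to0$. ∎

The next lemma adapts the upper speed bound of Tso [19] and a lower bound used in [5].

**3.3. Lemma.** *(i) If $B_\beta(Y)\subset K_{t_1}$, then $V\le C\beta^{-p-1}(s-\langle Y,z\rangle)$ for $t_*\le t\le t_1$.*

*(ii) If $t'<t$ and $K_t+B_\delta\subset K_{t'}$, then $S\ge c\delta/(t-t')$ on $M_t$.*

*Proof.* For $Y\in B_1$ put
$$w=\frac{\langle x,(1,-Y)\rangle}{\sqrt{1+|Y|^2}}=\frac{s-\langle Y,z\rangle}{\sqrt{(1+s^2)(1+|Y|^2)}}.$$
By (3.2), $\mathcal Lw\ge\tau w-(p+1)S$.

(i) Here $\beta/2\le w\le1$. At a maximum of $S/(w-\beta/4)$ attained after $t_*$,
$$0\le\sigma+\frac{(p+1)S-\beta\tau/4}{w-\beta/4}.$$
Since $\sigma\le CS$ and $\tau\ge pS^{1+1/p}$, we get $S\le C\beta^{-p}$ there. Hence $S/(w-\beta/4)\le C\beta^{-p-1}$ throughout.

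(ii) For $Y\in K_{t'}$, the function $\tilde w=w+(p+1)(t-t')S$ is nonnegative at time $t'$ and satisfies $\mathcal L\tilde w\ge\tau\tilde w$. So it stays nonnegative. Given $z$, choose $Y=X(z,t)+\delta z$. ∎

## 4. Convergence in $C^2$

In this section $p<1$. The case $p=1$ of Theorem 1.2 is contained in Theorem 1.3. By Lemma 3.2,
$$\kappa_n\le C/S,\qquad V\le C_1k_{\min}.\tag{4.1}$$
It therefore suffices to show that $\min S\to\infty$.

**4.1. Lemma.** *If $0<t_2-t_1\le D(t_2)^2$, then $\dfrac{b(t_2)}{D(t_2)}\ge c\,\dfrac{b(t_1)}{D(t_1)}$.*

*Proof.* Translate so that $[-\ell e,\ell e]$, $|e|=1$, is a diameter of $K_{t_2}$. For a unit vector $v\perp e$ put
$$w(y,t)=\max\{h: ye+hv\in K_t\},\qquad|y|<\ell,\quad t_1\le t\le t_2.$$
This function is positive, smooth, and concave in $y$. At the corresponding boundary point, $\langle v,z\rangle>0$ and $\partial_tw\,\langle v,z\rangle=-V$. The second fundamental form of $\partial K_t$ takes the value $-w_{yy}\langle v,z\rangle$ on the tangent vector $e+w_yv$. So (4.1) gives $\partial_tw\ge C_1w_{yy}$.

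By concavity, $w(y,t_1)\ge\frac2\pi w(0,t_1)\cos\frac{\pi y}{2\ell}$. Comparison with the heat equation yields $w(0,t_2)\ge c\,w(0,t_1)$. Hence
$$K_{t_2}\cap e^\perp\supset c\,(K_{t_1}\cap e^\perp).$$

Contract an inball of $K_{t_1}$ towards the origin by the factor $\ell/2D(t_1)$. It then lies in $B_{\ell/2}$. A further contraction towards one of the points $\pm\ell e$, by a factor at least $2/3$, moves its center into $e^\perp$. Thus $K_{t_2}$ contains a disc in $e^\perp$ of radius $c\,b(t_1)\ell/D(t_1)$. It also contains $\pm\ell e$, so its width in every direction is at least $c\,b(t_1)\ell/D(t_1)$. ∎

**4.2. Lemma.** *There holds $\liminf_{t\to T}D(t)^2/(T-t)<\infty$.*

*Proof.* Suppose $D^2\ge N(T-t)$ on $[t_0,T)$, and define $t_j$ by $T-t_j=N^{-j}(T-t_0)$. Lemma 4.1 applies to each pair $t_j,t_{j+1}$. It gives $(b/D)(t_j)\ge c^j(b/D)(t_0)$ with $c$ independent of $N$. On the other hand, Lemma 2.2 gives $(b/D)(t_j)\le CN^{-j\gamma}$ with $\gamma=\frac1{p+1}-\frac12>0$. These are incompatible for large $N$. ∎

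*Proof of Theorem 1.2 for $p<1$.* By (3.2), $\min S$ is nondecreasing. Suppose its limit $S_\infty$ is finite.

On the set $\{S\le2S_\infty\}$ the curvatures lie in a compact subset of $\Gamma_+$, because they are bounded and $F$ vanishes on $\partial\Gamma_+$. Regard $S$ as a function of $(z,t)$. By (3.2) it is, on this set, a supersolution of a uniformly parabolic linear equation with bounded coefficients and no term of order zero. Moreover, at each time,
$$|\{z:S\le2S_\infty\}|\le C\int_{\mathbb S^n}r_1\cdots r_n=C|\partial K_t|\le CD^n.\tag{4.2}$$

Choose $t_j\to T$ with $D(t_j)\le C\delta_j$, where $\delta_j^2=T-t_j$. Let $\chi$ be smooth, concave and nondecreasing, with $\chi(S)=S$ for $S\le S_\infty$ and $\chi=\frac32S_\infty$ for $S\ge2S_\infty$. Then $w=\chi(S)-\min S(t_j)$ is a nonnegative supersolution on $\mathbb S^n\times[t_j,T)$, if we replace the operator by the heat operator where $S>2S_\infty$.

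By (4.2), at each of these times $w\ge S_\infty/2$ on at least half of every ball of radius $C'\delta_j$, with $C'$ fixed. The weak Harnack inequality of Krylov and Safonov, [13, Chapter VII], gives $w\ge c$ at time $t_j+\delta_j^2/2$, with $c$ independent of $j$. So $\min S$ increases by $c$ after each $t_j$, a contradiction.

Hence $\kappa_n\to0$ uniformly by (4.1), and $s\to0$ in $C^2$ by (2.2). ∎

## 5. A lower bound for the speed

In this section and the next we assume the hypotheses of Theorem 1.3. If $p=1$, Lemma 3.2 gives $\kappa_n\le CF$, and hence $\kappa_n\le C\kappa_1$, since $F$ vanishes on $\partial\Gamma_+$. So in both cases
$$ck_{\max}^p\le V\le Ck_{\max}^p.\tag{5.1}$$

### Thin bodies

**5.1. Lemma.** *Let $Y_0\in K_{t+\Delta}$ and let $e\perp v$ be unit vectors. Suppose that*
$$\langle Y-Y_0,v\rangle\le L\ \text{ on }K_t,\qquad|\langle Y-Y_0,e\rangle|\le\delta\ \text{ on }K_t\cap B_L(Y_0).$$
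*If $\delta\le cL$, then $\Delta\le CL\delta^p$.*

*Proof.* Since (5.1) is invariant under parabolic scaling, we may take $Y_0=0$ and $L=1$. By convexity, $|\langle Y,e\rangle|\le\delta\max(1,|Y|)$ on $K_t$. For $\delta\le1/64$, the function
$$\psi=\langle Y,v\rangle+\delta^{-1}\langle Y,e\rangle^2-|Y|^2/32$$
is therefore at most $2-|Y|^2/64$ on $K_t$.

For $t\le t'\le t+\Delta$, its maximum on $K_{t'}$ is nonnegative, so it is attained where $|Y|\le12$. There $\langle D\psi,v\rangle\ge\frac12$ and $|D\psi|\le26$. Thus the maximum lies on the boundary, and the unit tangent vector $w$ in the span of $e$ and $v$ satisfies $|\langle w,e\rangle|\ge c$. The second order condition gives $|D\psi|k_{\max}\ge D^2\psi(w,w)\ge c/\delta$. By (5.1) the maximum decreases at a rate of at least $c\delta^{-p}$, while it stays in $[0,2]$. ∎

**5.2. Corollary.** *Suppose that $K_t$ has a two-dimensional orthogonal projection of diameter at most $L$, and let $Y_0\in K_{t+\Delta}$. Then $K_t\cap B_L(Y_0)$ contains a ball of radius $c\min\{L,(\Delta/L)^{1/p}\}$.*

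*Proof.* Apply Lemma 5.1 with a direction $e$ of minimal width of $K_t\cap B_L(Y_0)$, and with $v\perp e$ in the plane of the projection. ∎

Let $b_2(t)$ be the second smallest semi-axis of the John ellipsoid of $K_t$. Then $K_t$ has a two-dimensional projection of diameter at most $Cb_2$.

**5.3. Lemma.** *If $p>1$, then $T-t\ge c\,b_2(t)\,b(t)^p$.*

*Proof.* Center the John ellipsoid at the origin, and let $\phi$ be the angle between $z$ and its shortest axis. Put $q=2-1/p\in(1,2)$ and
$$w=\alpha\sin\phi+\beta(1+\sin^q\phi).$$
With $\alpha=cb_2(t)$ and $\beta=cb(t)$ we have $w<s$ at time $t$. For every $\alpha\ge0$, the principal radii $w''+w$ and $w'\cot\phi+w$ are at least
$$\beta\big(2-q+q(q-1)\sin^{q-2}\phi\,\cos^2\phi\big)\ge c\beta\sin^{-1/p}\phi.$$

While $\alpha>0$, the smooth function $s$ cannot touch $w$ from above at the conical points $\sin\phi=0$. At any other touching point, (5.1) gives $V\le C_2\beta^{-p}\sin\phi$. Hence $w<s$ persists if $\beta$ is fixed and $\dot\alpha=-2C_2\beta^{-p}$, until $\alpha$ reaches zero. Up to that time the body contains a ball of radius $\beta$. ∎

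**5.4. Proposition.** *For $t$ near $T$ there holds $b_2\le C\rho$.*

*Proof.* If $p=1$, the ratio of the principal radii is bounded. This bounds $D/b$ by [1, Section 5], and Lemma 2.2 applies.

Let $p>1$. By Lemma 5.3 it suffices to show $b(t_1)\ge c\rho(t_1)$ for $t_1$ near $T$. Let $N$ be a large constant, chosen below. We may assume $Nb(t_1)^{p+1}<T-t_1$. By continuity there is $t_0<t_1$ such that $\beta:=b(t_0)$ satisfies
$$N\beta^{p+1}=T-t_1.$$
We show that $b(t_1)\ge c\beta$. Choose a unit vector $e$ with $|\langle Y,e\rangle|\le C_0\beta$ on $K_{t_0}$. Describe $K_t$ as the region between graphs $w_-\le w_+$ over its projection to $e^\perp$.

*Step 1.* For $t_0\le t\le t_1$ this projection contains the centered disc of radius
$$\ell(t)=c_1(T-t)\beta^{-p}\ge c_1N\beta.$$
Otherwise $\langle Y,v\rangle\le\ell$ on $K_t$ for some unit $v\perp e$. For large $N$, Lemma 5.1 with $Y_0=0$ then gives $T-t\le C\ell\beta^p$. This is false if $c_1$ is small.

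*Step 2.* By Lemma 5.3 and Corollary 5.2, $K_{t_0}$ contains a ball of radius $c\beta$ within distance $Cb_2(t_0)\le C\ell(t_0)$ of the origin. The function $w_+-w_-$ is concave, and nonnegative on the disc of Step 1. Hence
$$(w_+-w_-)(0,t_0)\ge c_2\beta,$$
with $c_2$ independent of $N$.

*Step 3.* For a large constant $A$, independent of $N$, let
$$m(t)=\min_{|y|\le\ell(t)/2}\Big(w_+(y,t)+A\beta\,\frac{|y|^2}{\ell(t)^2}\Big).$$
Since $|w_+|\le C_0\beta$, the minimum is interior. By concavity, $w_+(y,t_0)\ge w_+(0,t_0)-2C_0\beta|y|/\ell(t_0)$. So for large $A$ we have $m(t_0)\ge w_+(0,t_0)-c_2\beta/8$.

At a minimum point, $|Dw_+|\le A\beta/\ell\le1$ for large $N$, and $k_{\max}\le2A\beta/\ell^2$. As $\ell$ is decreasing,
$$m(t_0)-m(t_1)\le C\int_{t_0}^{t_1}\Big(\frac{A\beta}{\ell^2}\Big)^pdt\le CA^pN^{1-2p}\beta\le\frac{c_2\beta}8$$
for large $N$. Thus $w_+(0,\cdot)$ decreases by at most $c_2\beta/4$ on $[t_0,t_1]$. The same holds for $-w_-$.

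So $K_{t_1}$ contains a segment of length $c_2\beta/2$ in direction $e$. Together with Step 1, this shows that its width in every direction is at least $c\beta$. ∎

### Sides at rest

**5.5. Proposition.** *There is $N>1$ such that for all $t$ near $T$, with $t'=T-N(T-t)$,*
$$K_t+B_{\rho(t')/N}\subset K_{t'}.$$

*Proof. Step 1: blow-up.* Consider sequences of rescaled flows
$$K^j_t=\delta_j^{-1}I_j\big(K_{T+\delta_j^{p+1}t}\big),\qquad-1\le t<0,$$
where $\delta_j\to0$ and the $I_j$ are Euclidean isometries. Their speeds are $(1+o(1))f(k)^p$ as $j\to\infty$. Fix a unit vector $e$. Call a sequence *stuck* if
$$\operatorname{dist}(0,K^j_t)\to0\ \text{ for all }t<0,\qquad\liminf_{j\to\infty}\,\min_{K^j_{-1}}\langle Y,e\rangle\ge0.$$

If the proposition fails for every $N=j$, a stuck sequence exists. Indeed, rescale $t'$ to $-1$, move a point of $K_t$ that is close to $\partial K_{t'}$ to the origin, and rotate. After passing to a subsequence, $K^j_t$ converges locally in the Hausdorff sense to a closed convex set $K^\infty_t\ni0$, for $t=-1,-\frac12,-\frac13,\dots$

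Let $t_1$ be one of these times. By Proposition 5.4 and Corollary 5.2, $K^j_{t_1}$ contains, for large $j$, a ball of radius $c(t_1)$ with bounded center $Y_j$. Lemma 3.3(i) gives
$$ck_{\max}^p\le V\le C(t_1)\langle X-Y_j,z\rangle\qquad\text{on }\partial K^j_t,\quad-1\le t\le t_1.\tag{5.2}$$
The curvatures are thus locally uniformly bounded, so $K:=K^\infty_{-1}$ has $C^1$ boundary. Integrating (5.2) in time gives $K^j_{-1}-Y_j\subset C(t_1)(K^j_{t_1}-Y_j)$. Hence all $K^\infty_t$ have the same recession cone.

*Step 2: splitting.* Among all stuck sequences choose one for which the largest linear subspace $E\subset K$ has maximal dimension. Note that $E\perp e$. We claim that for some $R$,
$$K\cap E^\perp\cap\{\langle Y,e\rangle\le1\}\subset B_R.\tag{5.3}$$

Otherwise this set contains a ray $\mathbb R_+v$ with $v\perp e$, and then $E+\mathbb R_+v$ lies in every $K^\infty_t$. Consider $K^{j(i)}_t-iv$, where $j(i)$ grows sufficiently fast. This is a stuck sequence whose limit contains $E+\mathbb Rv$, contradicting maximality.

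*Step 3: reflection at time $-1$.* For $\lambda>0$ and a unit vector $e'\in E^\perp$ with $|e'-e|\le\lambda$, let $\mathcal R$ be the reflection in $\{\langle Y,e'\rangle=\lambda\}$. If $\lambda$ is small, then for all such $e'$ and all $Y\in K$ with $\langle Y,e'\rangle\le\lambda$,
$$\langle Y,e\rangle<\tfrac14,\qquad|\mathcal RY-Y|<\tfrac14,\qquad\mathcal RY\in K.\tag{5.4}$$

To see this, assume $Y\in E^\perp$. If $\langle Y,e\rangle\le1$, then (5.3) gives $\langle Y,e\rangle\le\lambda(1+R)$ and $\langle Y,e'\rangle\ge-\lambda R$. The case $\langle Y,e\rangle>1$ is excluded by applying this to $Y/\langle Y,e\rangle$. This proves the first two claims.

If the third failed for a sequence $\lambda\to0$, the segments $[Y,\mathcal RY]$ would leave $K$ at points whose outer normals satisfy $\langle z,e'\rangle\ge0$. In the limit we would obtain a point of $K\cap e^\perp$ with an outer normal satisfying $\langle z,e\rangle\ge0$. But $\partial K$ is $C^1$, so the only outer normal there is $-e$.

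*Step 4: reflection at later times.* Fix $\lambda$, $e'$ and $t_1$. We show that $\mathcal R0\in K^\infty_{t_1}$. Let $P$ be the orthogonal projection onto $E$. For $\eta>0$, and large $A$ and $L$, consider
$$\Theta(Y,t)=e^{-A(t+1)}d(Y,t)-L^{-2}|PY|^2-\eta(t+2),\qquad d=\operatorname{dist}(\mathcal RY,K^j_t),$$
on the compact set
$$Y\in K^j_t,\quad\langle Y,e'\rangle\le\lambda,\quad|PY|\le L,\quad-1\le t\le t_1.$$
We always take $j$ large, depending on $L$ and $\eta$. By (5.3), (5.4) and convexity, on this set $\langle Y,e\rangle<\frac13$ and $d\le|\mathcal RY-Y|<\frac13$. Also $d<\eta$ at time $-1$.

Suppose $\Theta$ has a positive maximum at $(Y,t)$. Then $t>-1$, $|PY|<L$ and $d>0$. In particular $\langle Y,e'\rangle<\lambda$. Let $Y^*$ be the point of $K^j_t$ nearest to $\mathcal RY$. The gradient of $d$ has length one, so for large $L$ we have $Y\in\partial K^j_t$.

The curvatures at $Y$ and $Y^*$ are bounded independently of $A$, $L$, $\eta$ and $j$. Indeed, let $X$ be one of these points and $z$ its normal. Then $\langle X,e\rangle\le1$ and $|PX|\le2L$, so $|X-PX|\le R+1$ by (5.3). Since $E\subset K^\infty_{t_1}$, the body $K^j_t$ contains a point within distance $1$ of $2PX$. This gives $\langle2PX,z\rangle\le\langle X,z\rangle+1$. Hence $\langle X,z\rangle\le2R+3$, and (5.2) applies.

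Mark the quantities at $Y^*$ by a star, and let $O$-terms depend on $A$. At the maximum,
$$Dd=\alpha z+O(L^{-1}),\qquad\alpha=1+O(L^{-1}),$$
where $\alpha z=e^{A(t+1)}D\Theta$. On $z^\perp$, the Hessian of $d$ is at most $\alpha$ times the second fundamental form, up to $O(L^{-2})$. This Hessian has the eigenvalue $0$ in the direction $Dd$, and its other eigenvalues are $k_i^*/(1+dk_i^*)$. With the curvatures in increasing order, it follows that
$$k_i^*\le(1+Cd)\big(k_i+O(L^{-1})\big).$$
By homogeneity and Lemma 2.1(i),
$$V^*-\alpha V\le C_3d+\eta/2$$
for large $L$ and $j$, where $C_3$ does not depend on $A$. Choose $A=C_3$. Differentiating $\Theta$ along the normal trajectory through $(Y,t)$ gives
$$0\le e^{-A(t+1)}(V^*-\alpha V-Ad)-\eta<0,$$
a contradiction.

So $\Theta\le0$. Evaluate this at points of $K^j_{t_1}$ tending to $0$, and let $j\to\infty$ and then $\eta\to0$. We obtain $2\lambda e'=\mathcal R0\in K^\infty_{t_1}$.

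*Step 5.* Every $K^\infty_{t_1}$ thus contains $E$ and all the points $2\lambda e'$ with $e'\in E^\perp$, $|e'|=1$, $|e'-e|\le\lambda$. By convexity it contains a ball that does not depend on $t_1$. But by Lemma 2.2 its inradius is at most $C|t_1|^{1/(p+1)}$. Letting $t_1\to0$ gives a contradiction. ∎

Proposition 5.5, Lemma 3.3(ii) and the identity $s=\int_t^TV$ yield the desired bound.

**5.6. Corollary.** *For $t$ near $T$ there hold $S\ge c_0\rho^{-p}$ and $s\ge c\rho$.*

## 6. Smooth convergence to an equator

**6.1. Proposition.** *For $t$ near $T$ there holds $\kappa_n\le C\rho$.*

*Proof.* For $p=1$ this follows from Lemma 3.2 and Corollary 5.6. Let $p>1$, and fix a time from which Corollary 5.6 holds. Put
$$\hat S=\rho^pS\ge c_0,\qquad\varepsilon=\frac{(p-1)c_0}2,\qquad\Psi=\frac{m\rho}{\hat S+\varepsilon}.$$
For large $m$ we have $\kappa_n<\Psi$ initially. Suppose that this fails at a first time. The constants below do not depend on $m$.

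At that time $\kappa_n\le Cm\rho$ everywhere, so $D\le C\sqrt m\,\rho$ by Lemma 2.2. Lemma 3.3(i), with $Y=0$ and $\beta=c\rho$, gives $\hat S\le C\sqrt m$. At the touching point, therefore,
$$\frac{\kappa_n}F=\frac{m\hat S^{1/p}}{\hat S+\varepsilon}\ge c\sqrt m.$$
By Lemma 2.1(ii), for large $m$ we have $\theta_j\le1/(4np)$ whenever $\kappa_j\ge\kappa_n/4$. Hence
$$\sigma=pS\sum\theta_j\kappa_j\le\tfrac12pS\Psi,\qquad a_n\Psi''\le\frac{2p\theta_n}S\le\frac{p+1}{pS}.$$
Also $\Psi''=2\Psi'^2/\Psi$ and $\Psi-S\Psi'\le2\Psi$. Thus (3.4) reduces to
$$\partial_t\Psi\le(p-1)S-(\Psi+S\Psi')\tau.$$
By (3.1),
$$(\Psi+S\Psi')\tau\ge pS\,\frac{\varepsilon m\hat S^{1/p}}{(\hat S+\varepsilon)^2}\ge c\,m^{\frac1{2p}}S.$$
So $\partial_t\Psi<0$ for large $m$. But $\dot\rho=-\rho^{-p}$ gives
$$\frac{\partial_t\Psi}\Psi=\rho^{-p-1}\,\frac{(p-1)\hat S-\varepsilon}{\hat S+\varepsilon}>0.$$
This contradiction shows that $\kappa_n<\Psi\le C\rho$ persists. ∎

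*Proof of Theorem 1.3.* Proposition 6.1 and Lemma 2.2 give $D\le C\rho$. Lemma 3.3(i) and Corollary 5.6 then give $S\le C\rho^{-p}$. By (5.1), all $\kappa_i$ are comparable to $\rho$.

For $t_0$ near $T$ let $\rho_0=\rho(t_0)$ and
$$\tilde s(z,t)=\rho_0^{-1}s(z,t_0+\rho_0^{p+1}t),\qquad-1\le t\le0.$$
These functions are uniformly bounded in $C^2$. By (2.2) they solve an equation that is concave in the second derivatives and depends smoothly on $(\rho_0\tilde s,\rho_0\nabla\tilde s)$. It is uniformly parabolic, because $\kappa/\rho_0$ stays in a compact subset of $\Gamma_+$. The Evans–Krylov and Schauder estimates, [13], bound all derivatives of $\tilde s$ on $[-\frac12,0]$. Since $\frac\pi2-u=\arctan s$, the theorem follows. ∎

The quantity $S(\kappa_n-F)$ in the next proof is modelled on those used for surfaces by Andrews [2] and by Schulze and Schnürer [18].

*Proof of Theorem 1.5.* Put $\mu=1-\Lambda^{-1}$, with $\Lambda=n$ in case (ii). In both cases
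$$2p^2\mu\le3p-1.\tag{6.1}$$
In case (ii) this is equivalent to $p\le p_n$. Apply Lemma 3.1 with
$$\Psi=S^{-1/p}+m(t)/S=F+\phi,\qquad\phi=m/S,\qquad\dot m=C_4\rho^{1-p}m,$$
where $m$ is initially so large that $\kappa_n<\Psi$. As $\rho^{1-p}$ is integrable in time, $m$ is bounded. Suppose that there is a first touching point.

We have $\Psi+S\Psi'=(1-\frac1p)F$, so the first two terms on the right of (3.4) have nonpositive sum. By (3.1) and Theorem 1.3, the next two add up to at most
$$(p-1)S\Psi\phi\le C\rho^{1-p}\phi.$$
This is less than $\partial_t\Psi$ if $C_4$ is large. To reach a contradiction we show that the gradient terms are nonpositive. Note that
$$S^2\Psi''=\frac{p+1}{p^2}F+2\phi,\qquad S^2\Psi'^2=\Big(\frac Fp+\phi\Big)^2,\qquad\Psi-\kappa_j\le\phi+\mu F.$$

For $\kappa_j<\kappa_n$,
$$S^2\big(2\Psi'^2-\Psi''(\Psi-\kappa_j)\big)\ge\Big(\frac{3p-1}{p^2}-2\mu\Big)\phi F+\frac{2-(p+1)\mu}{p^2}F^2.$$
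This is nonnegative by (6.1) and $(p+1)(3p-1)\le4p^2$.

With $\chi=\phi/F$, the coefficient of $S_{;n}^2$ is nonpositive if
$$F_n\,(p+1+2p^2\chi)\le p+1.\tag{6.2}$$
In case (i), (2.1) gives $F\ge\kappa_1+F_n(\kappa_n-\kappa_1)$. Hence $F_n\le\mu/(\chi+\mu)$, and (6.2) follows from $2p^2\mu\le p+1$. In case (ii), $F_n=1/(n(1+\chi)^2)$, so (6.2) follows from $p^2\le n(p+1)$. The latter holds because (6.1) implies $p^2\le3p-1$.

We conclude that $\kappa_n-F\le C\rho^p$. Since $F\le H/n$, also $\kappa_n-\kappa_1\le C\rho^p=o(\rho)$.

By Theorem 1.3, the rescalings $\delta^{-1}s(z,T+\delta^{p+1}t)$ subconverge smoothly on $\mathbb S^n\times(-\infty,0)$ as $\delta\to0$. Every limit is the support function of a family of round spheres that move with speed $f(k)^p$ and shrink to the origin at time $0$. It therefore equals $((p+1)|t|)^{1/(p+1)}$. Hence $s/\rho\to1$ smoothly. ∎

## 7. Loss of regularity

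We prove Theorem 1.4. Fix $m\in(p,1)$ with $l(1-m)>2$. We show that a thin ellipsoid $K_0$ degenerates at a polynomial rate.

### Hypersurfaces of revolution

Write $x=(x_0,x_1\omega,x_2)$ with $\omega\in\mathbb S^{n-1}$. For small $A_0$ let
$$M_0=\Big\{x_0=\sqrt{B_0^2x_1^2+A_0^2x_2^2}\Big\},\qquad B_0=A_0^{3/2}.$$
The flow keeps the symmetries of $M_0$, so $o=(1,0,0)$. Formulas (2.2) hold from $t=0$, and $K_0$ is the ellipsoid with semi-axes $B_0,\dots,B_0,A_0$.

Parametrize the profile curve by arc length, from the waist $x_2=0$ to the pole $x_1=0$. Let $\kappa$ be the curvature of the profile, so that $\nu'=\kappa x'$. Put
$$\mu=\frac{\nu_1}{x_1},\quad\lambda=\frac{\nu_2}{x_2},\quad\alpha=\frac{x_2'}{x_2},\quad\beta=-\frac{x_1'}{x_1},\quad q=\frac\beta\alpha,\quad\varepsilon=\frac\mu\lambda,\quad\xi=x_2.$$
Here $\mu$ is the principal curvature of multiplicity $n-1$. The functions $\lambda$ and $\mu$ are smooth and positive on $M_t$, and $\lambda\le\max\kappa$.

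The frame $x,x',\nu$ is orthonormal, and $x''=-x-\kappa\nu$, $\dot\nu=-S'x'-Sx$. Hence
$$\begin{gathered}\alpha\beta=1+\lambda\mu,\qquad\xi^{-2}=1+\lambda^2+\alpha^2,\\ \alpha'=-1-\kappa\lambda-\alpha^2,\qquad\beta'=1+\kappa\mu+\beta^2,\\ \lambda'=\alpha(\kappa-\lambda),\qquad\mu'=-\beta(\kappa-\mu),\\ \dot\lambda=-\alpha S'-S(1+\lambda^2),\qquad\dot\mu=\beta S'-S(1+\mu^2).\end{gathered}\tag{7.1}$$

At $t=0$ we have $\lambda=A_0^2/N$, $\mu=B_0^2/N$ and $\kappa\le A_0^2/N$, where
$$N=(x_0^2+B_0^4x_1^2+A_0^4x_2^2)^{1/2}\in[B_0/2,2A_0].$$
By Lemma 3.2, $\kappa,\mu,\lambda\le2A_0^{1/2}$ for all times. Since $K_t\subset K_0$, also $\nu_1\le B_0$ and $\nu_2,x_0\le A_0$.

**7.1. Proposition.** *If $A_0$ is small, then $\lambda\ge c\mu^m$ on $M_t$ for all $t<T$.*

*Proof.* For a small $\eta>0$, chosen below, let
$$j=j_1+j_2,\qquad j_1=\frac{\eta^8}{\eta^8+\xi^2},\qquad j_2=\eta\xi.$$
Let $\psi(\xi)$ be the bounded function with $\xi\psi_\xi=1-j$ and $\psi(0)=0$, and put
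$$Q=\log\lambda-m\log\mu+\psi(\xi).$$
Suppose that $\min Q$ reaches the value $\min Q(0)-1$ at a first time. We show that $\dot Q>0$ at the minimum point, which is impossible.

In this proof $o(1)$ refers to $A_0\to0$ with $\eta$ fixed, and constants do not depend on $A_0$. The initial values give $\lambda\ge cA_0^{1+m}B_0^{-2m}\mu^m$ at the minimum. If $\xi\ge\frac12$, then $\lambda\le2A_0$ and so $\mu\le CB_0^2/A_0$. If $\xi\le\frac12$, then $\mu\le2B_0$. In either case
$$\varepsilon\le C(B_0/A_0)^{1+m}=o(1).$$

With $U=\varepsilon+mq$ and $W=j+mq$, the relations (7.1) give
$$Q'=\alpha\Big(\frac\kappa\mu U-W\Big),\qquad\frac\mu S\dot Q=-\alpha U\frac{S'}S+m-\varepsilon+m\mu^2-j\lambda\mu.\tag{7.2}$$
Moreover, if $\theta\in(0,1)$ denotes the weight $\theta_i$ belonging to $\kappa$,
$$-\frac{S'}S=p\Big(\frac{\mu'}\mu+\theta\big(\log\tfrac\kappa\mu\big)'\Big).$$
The minimum is not at the waist, since $\lambda$ and $\mu$ are even there and $\psi_\xi(0)=-\eta$.

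*Interior minimum.* Here $\kappa/\mu=W/U$ and $(\log\frac\kappa\mu)'\ge W'/W-U'/U$. Also $\alpha U\mu'/\mu=-(1+\lambda\mu)(j-\varepsilon)$. Therefore
$$\frac\mu S\dot Q\ge m-pj-p\theta\mathcal E-o(1),\qquad\mathcal E=\alpha\varepsilon'+m\alpha q'\,\frac{j-\varepsilon}W-\frac UW\alpha j'.\tag{7.3}$$
From (7.1) we get $\xi^2=(1+o(1))\,q/(1+q)$ and $(1-j_1)/q\le\eta^{-8}$, as well as
$$\alpha q'=2(1+q)(1+o(1)),\qquad-\alpha j'=\frac{1+\lambda\mu}q\big(2j_1(1-j_1)-j_2\big),$$
$$\alpha\varepsilon'=(1+\lambda\mu)\frac\varepsilon U\Big(\varepsilon-j+\frac{\varepsilon(1-j)}q+m(1-\varepsilon)\Big)\le\frac\varepsilon U.$$
Consequently
$$\mathcal E\le\frac\varepsilon U+m\,\frac{4j_1+j_2+2qj}{j+mq}+o(1).$$

If $\xi\le\eta^2$, then $\mathcal E\le6$ and $\mu/\kappa=U/W\le2\xi/\eta+o(1)\le3\eta$. By Lemma 2.1(ii), the lower bound in (7.3) is at least
$$m-p(1+\eta)-6\vartheta(3\eta)-o(1).$$
If $\xi\ge\eta^2$, then $j_1\le\eta j_2$, $j\le2\eta\le m/2$ and $\varepsilon/U=o(1)$. So $\mathcal E\le m(1+3\eta)+o(1)$, and the lower bound is at least
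$$m-2\eta-pm(1+3\eta)-o(1).$$
Since $p<m$ and $p<1$, both expressions are positive if first $\eta$ and then $A_0$ is small.

*Minimum at the pole.* There (7.1) gives $\kappa=\mu$, $\kappa''=3\mu''$, $\alpha=0$ and $\alpha'=-(1+\lambda\mu)$. Also $\theta=1/n$, and $\beta S'$ tends to $-S''$. Hence
$$-\frac{S''}S=p\Big(1+\frac2n\Big)\frac{\mu''}\mu,\qquad0\le Q''=(1+\lambda\mu)(j-\varepsilon)-m\frac{\mu''}\mu.$$
By (7.2), $\frac\mu S\dot Q\ge m-2pj-o(1)$. This is positive, because $j\le2\eta$ at the pole. ∎

*Proof of Theorem 1.4.* Write $z=(\omega\cos\phi,\sin\phi)$ and $X=(\varrho\,\omega,y)$. Let $A(t)=\max y$ and $B(t)=\max\varrho$, both of which tend to zero. Proposition 7.1 gives $y\ge c\varrho^m\sin\phi$ for $0\le\phi\le\pi/2$.

Since $d\varrho=-\tan\phi\,dy$, we have $\varrho^m|d\varrho|\le Cy\,dy$ for $\phi\le\pi/4$. At $\phi=\pi/4$ we have $\varrho^m\le CA$. Integration yields
$$B^{1+m}\le CA^2+CA^{1+1/m}\le CA^2.\tag{7.4}$$
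In particular $B/A\to0$. The body $K_t$ contains its axis and lies in the circumscribed cylinder, so
$$A|\sin\phi|\le s\le A|\sin\phi|+B.$$

Choose an integer $k\ge l/2$, and let $\Delta_h^{2k}$ be the central difference of order $2k$ and step $h$ at $\phi=0$. Then
$$|\Delta^{2k}_h|\sin\phi||=2\binom{2k-2}{k-1}h+O(h^3).$$
Take $h=C_5B/A$ with a large constant $C_5$. For $t$ near $T$ this gives $|\Delta_h^{2k}s|\ge B$. On the other hand, $|\Delta_h^{2k}s|\le C\|s\|_{C^l}h^l$. By (7.4),
$$\|s\|_{C^l}\ge cB\,(A/B)^l\ge c\,B^{\,1-l(1-m)/2}\to\infty.$$
Since $s=\cot u$ and $u\to\frac\pi2$ uniformly, $\|u\|_{C^l}\to\infty$ as well. ∎
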